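# The sharp damping threshold for homoclinic tangencies and strange attractors in the forced pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the friction coefficients for which the pendulum $\ddot x+\beta\dot x+\sin x=B+A\cos\omega t$ can be chaotic. For $\beta\ge2$ it is known that it cannot. We prove that for every $0<\beta<2$ there are forcings with quadratic homoclinic tangencies which unfold generically, strange attractors with SRB measures, and infinitely many sinks. The constant torque $B$ may be arbitrarily small, and for $\beta\le1.9$ it may be zero. The proofs use no computer.

## 1. Introduction

This paper answers the question of how much friction is needed to exclude chaos from the equation
$$\ddot x+\beta\dot x+\sin x=B+A\cos\omega t,\qquad \beta>0. \tag{1}$$
It describes the forced damped pendulum, and it is also the standard model of a Josephson junction driven by direct and alternating currents.

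Our starting point is the work of Wilczak and Zgliczyński [WZ]. Building on the approach of Arai and Mischaikow [AM], they proved with a computer that (1), with $A=\omega=1$ and $B=0$, has a generically unfolding homoclinic tangency at $\beta\approx0.2471$. For the same forcing and $\beta=0.1$, the chaos described by Hubbard [H] was verified in [BCGH]. Recent computer assisted results without friction are in [CLP], and a numerical survey is in [KM]. Melnikov's method [SS] needs a saddle loop of the equation with constant torque, which exists only for $\beta$ below about $1.19$. Strange attractors for other forced oscillators were obtained in [WY1].

In the opposite direction, Levi [L] and Qian, Shen and Zhang [QSZ] showed that for $\beta>2$ the dynamics reduces to a circle homeomorphism, whatever the forcing. Martins [M] proved that this bound is optimal for the attractor to be a circle. He used inversely unstable periodic solutions, whose presence does not imply chaos. We show that $2$ is also the exact threshold for chaos, already for sinusoidal forcing.

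We call a one-parameter family of maps *chaotic* if it contains a generically unfolding quadratic homoclinic tangency, strange attractors for a set of parameters of positive measure, and maps with infinitely many sinks (Definition 1). An equation is identified with its period map on the cylinder.

**Theorem 1.**

1. *If $\beta\ge2$, then for all $A,B,\omega$ equation (1) has zero topological entropy, no orbit homoclinic to a saddle, no strange attractor, and finitely many sinks.*
2. *There is $B_0>0$ with the following property. Let $0<\beta<2$ and $0<B<B_0$. For every sufficiently small $\omega>0$ there is $A=1-B+O(\omega)$ such that the family obtained from (1) by varying $A$, and the family obtained by varying $\beta$, are both chaotic. The parameter intervals involved shrink to a point as $\omega\to0$.*

Part 1 is essentially the result of [L, QSZ], and we include its short proof. The new statement is part 2. For the equation without constant torque, the one considered in [WZ], we come within five per cent of the threshold.

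**Theorem 2.** *The conclusion of Theorem 1(2) holds for $B=0$ and every $0<\beta\le1.9$.*

If the shape of the forcing is free, the threshold can be found for every restoring force.

**Theorem 3.** *Let $g$ be real analytic, nonconstant and $2\pi$-periodic, let $\beta>0$, and consider*
$$\ddot x+\beta\dot x+g(x)=F(t). \tag{2}$$
*If $\beta^2\ge4\max g'$, the conclusions of Theorem 1(1) hold for every continuous periodic $F$. If $\beta^2<4\max g'$, there are smooth functions $F,h$ with a common period such that the family with forcing $F+mh$ is chaotic.*

The mechanism is as follows. A slow torque whose maximum is close to $1$ lets a solution pass from the stable equilibrium to the saddle. The solution follows the saddle for a long time, then falls back and spirals into a focus. The saddle stretches, the spiral folds, and the period map near this solution becomes the quadratic family.

Several ingredients are classical. Solutions which follow a repelling branch are called canards; see [KS] for the crossing used here and [GI] for canards in periodically forced equations. Canards were linked to Hénon-like attractors in [GWY]. Folding by a spiral goes back to Shilnikov, and it appears in a slowly driven rotating pendulum in [BK]. The rescaling is modelled on the one near a homoclinic tangency [PT], but we apply it to a periodic solution and obtain the tangency as a consequence.

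Section 2 recalls what is known about families close to the quadratic one. Section 3 gives a criterion for such a family to appear near a periodic solution. Section 4 treats the overdamped case. In Section 5 we try the criterion on a toy example, which proves Theorem 3, and in Section 6 we apply it to (1).

## 2. Homoclinic tangency and the quadratic family

### 2.1. Basic notions

A homoclinic tangency is *quadratic and unfolds generically* if, in parameter dependent coordinates, the stable curve is an axis and the unstable curve is the graph of a function whose second derivative and parameter derivative are nonzero at the tangency [PT]. By a *strange attractor* we mean an ergodic SRB measure with a positive Lyapunov exponent, supported in a trapping region.

**Definition 1.** A smooth one-parameter family of area contracting surface diffeomorphisms is *chaotic* if

- (a) some periodic saddle has a quadratic homoclinic tangency which unfolds generically;
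- (b) there is a strange attractor for a set of parameters of positive Lebesgue measure;
- (c) there are infinitely many sinks for a residual subset of some parameter interval.

By the theorem of Newhouse [N], in the one-parameter form of [R] and [PT, Ch. 6], (a) implies (c).

### 2.2. Families close to the quadratic one

Put $\mathcal F_a(v_1,v_2)=(a-v_1^2+v_2,\,0)$.

**Lemma 4.** *Let $G_a$ be a smooth family of area contracting embeddings, each with constant Jacobian. If it is sufficiently $C^3$-close to $\mathcal F_a$ on $\{|a|,|v_1|,|v_2|\le5\}$, then it is chaotic.*

**Proof.** For (a) we recall the argument of [PT, §6.3]. For $a$ near $2$, $\mathcal F_a$ has the saddle $(r_a,0)$, where $r_a=-\frac12(1+\sqrt{1+4a})$. An iterate of its local unstable manifold contains a regularly parametrized arc of $v_2=0$ through the origin. The second preimage of its local stable manifold contains an arc of the parabola $v_2=v_1^2-a-r_a$. At $a=2$ we have $a+r_a=0$ and $\frac{d}{da}(a+r_a)=\frac23$, so the arcs have a quadratic tangency which unfolds generically. Both arcs, with their dependence on $a$, vary continuously in $C^2$ with the family. Hence the tangency persists.

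For (b) we use the theorem of Wang and Young [WY2, §1]; see also [MV]. It concerns $C^3$ families of embeddings of a rectangle into itself, with uniformly bounded ratios of Jacobians, which converge in $C^3$ to a family $(\Phi_a(v_1,v_2),0)$. Suppose that $\Phi_a(\cdot,0)$ is a Misiurewicz map for $a=a^*$, that its critical value crosses the continuation of its position with nonzero speed there, and that $\partial_{v_2}\Phi_{a^*}\ne0$ at the critical point. Then every family close enough to the limit satisfies (b).

Take the rectangle $[-1.7,1.7]\times[-0.1,0.1]$ and the real root $a^*\approx1.5437$ of $a^3-2a^2+2a-2$. The third iterate of the critical point is then the repelling fixed point $r'_a=\frac12(\sqrt{1+4a}-1)$, because $a^2-a=r'_a$. The derivative of $a^2-a-r_a'$ is positive at $a^*$, and $\partial_{v_2}\Phi_a=1$. ∎

## 3. How to find the quadratic family near a periodic solution?

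Let $\varepsilon\to0$ along a sequence. For a number or vector $D$ depending on $\varepsilon$, put
$$\langle D\rangle=\varepsilon\log|D|.$$
We write $\langle D\rangle\lesssim b$ for $\langle D\rangle\le b+o(1)$, and $\langle D\rangle\simeq b$ for $\langle D\rangle=b+o(1)$, uniformly in all other variables. In such bounds sums become maxima, and integration over an interval of length $O(1/\varepsilon)$ costs nothing.

Fix $g$ as in Theorem 3 and numbers $P>\ell>0$, and put $T=P/\varepsilon$. For each $\varepsilon$ let $\bar x(s)$ be a solution of an equation of the form (2). We introduce a parameter $m$ in one of two ways:

- we add $mh(s)$ to the forcing; or
- we replace $\beta$ by $\beta+m$, and then we put $h=-\dot{\bar x}$.

Let $\iota(x)=x$ or $\iota(x)=2\pi-x$, and let $\varsigma=\iota'=\pm1$. We assume that the transformation $x(s)\mapsto\iota(x(s+T))$ preserves the set of solutions for every $m$, and that it fixes $\bar x$. Put $s_-=-\ell/\varepsilon$ and $s_+=s_-+T$. Let $G_m$ be the map which this transformation induces on initial data at time $s_-$. Then $G_m$ (if $\varsigma=1$) or $G_m^2$ (if $\varsigma=-1$) is the period map, and $G_m$ has constant Jacobian.

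We use the slow time $u=\varepsilon s\in[-\ell,P-\ell]$. Let $H(u)$ be continuous, nonincreasing for $u\le0$ and nondecreasing for $u\ge0$, with $H(0)=0$. Define
$$p=-\tfrac\beta2u-H,\qquad p^*=-\tfrac\beta2u+H,$$
$$\eta=H(-\ell),\qquad \theta=H(P-\ell)+\eta-\tfrac{\beta}2P,\qquad S=\max(-p^*).$$
A bold letter denotes a function together with its derivative, as in $\boldsymbol\psi=(\psi,\dot\psi)$.

**Theorem 5.** *Assume the following.*

**(C1)** *$H(u)\ge\beta|u|/2$ for $u\le0$, $\;p^*\le\theta$ everywhere, and $\eta\le\min(\theta/20,\beta P)$.*

**(C2)** *The variational equation $\ddot\xi+\beta\dot\xi+g'(\bar x)\xi=0$ has real solutions $\psi,\chi$ such that*
$$e^{\beta s}(\psi\dot\chi-\dot\psi\chi)=1,\qquad \langle\boldsymbol\psi\rangle\lesssim p,\qquad\langle\boldsymbol\chi\rangle\lesssim p^*,$$
*and $\boldsymbol\chi(s_+)=\Lambda\boldsymbol\psi(s_-)$ with $\langle\Lambda\rangle\simeq\theta$.*

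**(C3)** *$h$ is uniformly bounded, and the integrals*
$$Q=-\frac12\int_{s_-}^{s_+}e^{\beta s}g''(\bar x)\psi^3\,ds,\qquad \Gamma=\int_{s_-}^{s_+}e^{\beta s}h\psi\,ds$$
*satisfy $\langle Q\rangle\simeq0$ and $\langle\Gamma\rangle\simeq S$.*

*Then, in suitable affine coordinates and with the parameter $a=-\Lambda^2Q\Gamma m$, the family $G_m$ converges to $\mathcal F_a$ with all derivatives on compact sets. In particular, the family of period maps is chaotic for small $\varepsilon$.*

**Proof.** By (C1) we have $\eta>0$, $\theta>0$ and
$$p\le0,\qquad 2p\le p^*,\qquad -S\le p^*\le\theta,\qquad -p\le\beta P+\theta-\eta. \tag{3}$$
Since $p+p^*=-\beta u$, we also have $\langle e^{\beta s}\psi\rangle\lesssim-p^*$ and $\langle e^{\beta s}\chi\rangle\lesssim-p$.

For a solution $x=\bar x+\xi$ write $\boldsymbol\xi=U\boldsymbol\psi+Y\boldsymbol\chi$. Variation of constants gives
$$\dot U=-e^{\beta s}\chi f,\qquad\dot Y=e^{\beta s}\psi f,\qquad f=-\tfrac12g''(\bar x)\xi^2+mh+O(|\xi|^3+|m||\dot\xi|). \tag{4}$$
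Let $U_0,Y_0$ be the values at $s_-$. Our coordinates are
$$v_1=-\varsigma\Lambda QU_0,\qquad v_2=-\Lambda^2QY_0 .$$
Let $(a,v_1,v_2)$ range over a bounded subset of $\mathbb C^3$. Then
$$\langle U_0\rangle\lesssim-\theta,\qquad\langle Y_0\rangle\lesssim-2\theta,\qquad\langle m\rangle\lesssim-2\theta-S .$$

*An a priori bound.* Put $\mathbf r=\boldsymbol\xi-U_0\boldsymbol\psi$. Consider the largest interval starting at $s_-$ on which
$$\langle\mathbf r\rangle\le p^*-2\theta+\theta/5 . \tag{5}$$
On it $\langle\boldsymbol\xi\rangle\lesssim\max(p-\theta,\,p^*-9\theta/5)<0$. By (3), both $\langle\xi^2\rangle$ and $\langle m\rangle$ are $\lesssim p^*-2\theta$, and so is $\langle f\rangle$. Now (4) and $p^*-p=2H$ give
$$\langle Y\rangle\lesssim-2\theta,\qquad\langle U-U_0\rangle\lesssim2\max(\eta,H(u))-2\theta .$$
Therefore
$$\langle\mathbf r\rangle\lesssim\max(p+2\eta,\,p^*)-2\theta\le p^*-2\theta+\theta/10 . \tag{6}$$
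This improves (5). Hence the solution exists and satisfies (6) on all of $[s_-,s_+]$. From (6) and (3) we obtain $\langle\boldsymbol\xi\rangle\lesssim-\theta$, and thus also $\langle f\rangle\lesssim-2\theta$.

*The values at $s_+$.* The difference between $f$ and $-\frac12g''(\bar x)U_0^2\psi^2+mh$ is
$$O\big(|\mathbf r|(|\xi|+|U_0\psi|)+|\xi|^3+|m||\dot\xi|\big),$$
whose exponent is $\lesssim p^*-3\theta+\theta/10$. Integrating (4) and using (3), we get
$$\big\langle Y(s_+)-Y_0-QU_0^2-\Gamma m\big\rangle\lesssim-2.9\,\theta,\qquad\langle U(s_+)\rangle\lesssim\beta P-\theta-\eta . \tag{7}$$

*The return.* Write $\boldsymbol\psi(s_+)=\alpha\boldsymbol\psi(s_-)+\alpha'\boldsymbol\chi(s_-)$. The Wronskian identity gives
$$\alpha'=-e^{-\beta T}/\Lambda,\qquad \alpha=e^{\beta s_-}\det(\boldsymbol\psi(s_+),\boldsymbol\chi(s_-)).$$
Hence $\langle\alpha'\rangle\simeq-\beta P-\theta$ and $\langle\alpha\rangle\lesssim-\beta P-\theta+2\eta$. The image point has coefficients $\varsigma(\Lambda Y(s_+)+\alpha U(s_+))$ and $\varsigma\alpha'U(s_+)$. Its coordinates are therefore
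$$v_1'=-\Lambda^2QY(s_+)-\Lambda Q\alpha U(s_+),\qquad v_2'=-\varsigma\Lambda^2Q\alpha'U(s_+).$$
By (7),
$$\langle v_1'-(a-v_1^2+v_2)\rangle\lesssim-0.9\,\theta,\qquad\langle v_2'\rangle\lesssim-\eta .$$
The maps are holomorphic in $(a,v_1,v_2)$, so Cauchy's estimates give convergence of all derivatives.

By Lemma 4 the family $G_m$ is chaotic. Properties (a)–(c) pass to $G_m^2$; in (b) one takes an ergodic component. ∎

## 4. The overdamped case

**Lemma 6.** *If $\beta^2\ge4\max g'$, then (2) satisfies the conclusions of Theorem 1(1) for every continuous periodic $F$.*

**Proof.** The global attractor $\mathcal A$ is the compact set of initial data of solutions whose velocity is bounded on $\mathbb R$. The difference $\xi$ of two distinct such solutions satisfies $\ddot\xi+\beta\dot\xi+V\xi=0$ with $V\le\beta^2/4$. So $\zeta=e^{\beta t/2}\xi$ satisfies $\ddot\zeta=(\beta^2/4-V)\zeta$, and $\zeta^2$ is convex and tends to $0$ at $-\infty$. If $\zeta$ had a zero, it would vanish on a half-line, which is impossible.

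Thus $\mathcal A$ projects injectively to the $x$-circle, and the period map on $\mathcal A$ is conjugate to a restriction of an orientation preserving circle homeomorphism. Its entropy is zero. An SRB measure with a positive exponent has positive entropy [LS], so there is no strange attractor.

The unstable manifold of a saddle lies in $\mathcal A$. By injectivity of the projection, $\mathcal A$ coincides near the saddle with the local unstable manifold. This excludes homoclinic orbits.

Finally, all periodic points have the same period. They form a compact real analytic set, which has finitely many isolated points, and every sink is one of these. ∎

## 5. A toy example

We first use Theorem 5 in a situation where the periodic solution can be prescribed and the forcing is then read off from the equation.

**Proof of Theorem 3.** The first assertion is Lemma 6. Suppose $\beta^2<4\max g'$. Let $x_1<x_2$ be points where $g'$ attains its minimum and its maximum, so that $g''(x_1)=g''(x_2)=0$. Put
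$$k=\sqrt{\beta^2/4-g'(x_1)}>\beta/2,\qquad\Omega=\sqrt{g'(x_2)-\beta^2/4}.$$
Take a smooth function $\varrho$ on $[0,1]$ which runs from $x_1$ to $x_2$ and is constant near both ends. Choose it so close to the linear function that $J=\int_0^1g''(\varrho)>0$.

Let $P=1$, and fix $u_1>0$ with $k(1-u_1)>\beta/2$. Fix also small numbers $d,\ell>0$. On $[s_-,s_+]$ define $\bar x$ to be

- $x_1$ for $s\le0$;
- $\varrho(s/d)$ on $[0,d]$;
- $x_2$ on $[d,s_1]$;
- $\varrho(1-(s-s_1)/d)$ on $[s_1,s_1+d]$;
- $x_1$ afterwards.

Extend it periodically and define $F$ by (2).

Let $\psi=e^{(k-\beta/2)s}$ for $s\le0$. While $\bar x=x_2$, the line spanned by $\boldsymbol\psi$ takes every direction within time $\pi/\Omega$. So we can choose $s_1\in[u_1/\varepsilon,\,u_1/\varepsilon+\pi/\Omega]$ such that $\psi$ is a multiple of $e^{-(k+\beta/2)s}$ after $s_1+d$. Let $\chi$ be the solution which is a multiple of $e^{(k-\beta/2)s}$ there, normalized as in (C2).

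Put $H=k|u|$ for $u\le0$ and $H=k\max(0,u-u_1)$ for $u\ge0$. Then (C1) and (C2) hold for small $\ell$, with $\theta=k(1-u_1)-\beta/2$ and $S=\beta u_1/2$.

The first transition contributes $-\frac12Jd+O(d^2)\ne0$ to $Q$, and the second contributes $O(e^{-\beta s_1/2})$. Finally, put $h=b(s-s_1)e^{\beta s/2}\psi(s)$, extended periodically, where $b\ge0$ is a fixed nonzero bump function supported in $[-1,0]$. Then $\Gamma$ is comparable to $e^{\beta s_1/2}$. So (C3) holds, and Theorem 5 applies. ∎

## 6. Application to the forced damped pendulum equation

For (1) the periodic solution is not at our disposal, and we have to find it. We write $\varepsilon=\omega$ and $\tau=\varepsilon t$, and we fix $0<\beta<2$ and $0\le B<1$.

### 6.1. The slow curve

Put $\kappa=\sqrt{1-B}$ and $I(\tau)=B+\kappa^2\cos\tau$. Define $P$, $\iota$ and $Z$ as follows.

| | $P$ | $\iota(x)$ | $Z(\tau)$ |
|---|---|---|---|
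| $B>0$ | $2\pi$ | $x$ | $\frac\pi2+2\arcsin(\kappa\sin\frac\tau2)$ |
| $B=0$ | $\pi$ | $2\pi-x$ | $\frac\pi2+\tau$ |

In both cases $x(t)\mapsto\iota(x(t+T))$, with $T=P/\varepsilon$, preserves the solutions of (1) for all $A$ and $\beta$. Moreover,
$$\sin Z=I,\qquad Z'(0)=\kappa,\qquad \iota(Z(\tau+P))=\pi-Z(\tau).$$
The function $c=\cos Z$ is positive on $(-P,0)$ and negative on $(0,P)$, and $c'(0)=-\kappa$.

Thus $Z(\tau)$ is an equilibrium of the *frozen equation* $\ddot x+\beta\dot x+\sin x=I(\tau)$. It is stable for $-P<\tau<0$ and a saddle for $0<\tau<P$. Its eigenvalues are $\lambda_\pm=-\beta/2\pm\sqrt{\beta^2/4-c}$. Put $k=\operatorname{Re}\sqrt{\beta^2/4-c}$.

**Definition 2.** A number $\sigma\in(-\pi,0)$ is *admissible* if
$$I(\sigma)>0,\qquad c(\sigma)>\beta^2/4,\qquad\Theta(\sigma):=\int_\sigma^{\sigma+P}\big(k-\tfrac\beta2\big)\,d\tau>0 .$$

The solution we look for falls from the saddle at the slow time $\sigma$. The second condition says that it falls into a focus. The third says that expansion prevails over one period.

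**Lemma 7.** *There is $B_0>0$ such that admissible numbers exist whenever $0<\beta<2$ and $0<B<B_0$. They also exist when $B=0$ and $0<\beta\le1.9$.*

**Proof.** Since $\lambda_+\lambda_-=c$ and $\beta<2$, we have
$$k-\tfrac\beta2\ge-\sqrt c\quad\text{if }c\ge0,\qquad k-\tfrac\beta2\ge\sqrt{1+|c|}-1\quad\text{if }c\le0 .$$
For small $B>0$ let $\sigma_B\in(-\pi,0)$ be the zero of $I$, so that $c(\sigma_B)=1$. As $B\to0$ we have $\sigma_B\to-\pi/2$ and $|c|\to|\sin\tau|$ uniformly. So $\Theta(\sigma_B)$ has a lower bound, independent of $\beta$, which tends to
$$3\int_0^{\pi/2}\big(\sqrt{1+\sin\tau}-1\big)d\tau-\int_0^{\pi/2}\sqrt{\sin\tau}\,d\tau\ \ge\ 3\Big(2-\frac\pi2\Big)-\sqrt{\frac\pi2}>0.03 .$$
For small $B$, numbers slightly larger than $\sigma_B$ are therefore admissible.

Now let $B=0$. Put $b=\beta/2$, $\tau_*=\arcsin b^2$ and $n=\cos\tau_*=\sqrt{1-b^4}$. Then
$$\Theta(-\tau_*)=\int_{-\tau_*}^{\pi-\tau_*}\big(\sqrt{b^2+\sin\tau}-b\big)\,d\tau .$$
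The integrand is at least $(\sqrt{b^2+1}-b)\sin\tau$ for $\tau\ge0$, and at least $(\sin\tau)/b$ for $\tau\le0$. Hence
$$\Theta(-\tau_*)\ge(\sqrt{b^2+1}-b)(1+n)-\frac{b^3}{1+n}.$$
The right side decreases in $b$. At $b=0.95$ we have $n>0.43$ and $\sqrt{b^2+1}-b>0.429$, so it exceeds $0.613-0.6>0$. Numbers slightly smaller than $-\tau_*$ are admissible. ∎

From now on $\Sigma=[\sigma_1,\sigma_2]$, with $\sigma_1<\sigma_2$, is a fixed interval of admissible numbers. We have $c'<0$ on $[\sigma_1,0]$. Let $\tau_1\in(\sigma_2,0)$ be the point where $c=\beta^2/4$.

For $\sigma\in\Sigma$ consider the left branch $q_\sigma$ of the unstable manifold of the frozen saddle $\pi-Z(\sigma)$. The energy $\frac12\dot x^2-\cos x-I(\sigma)x$ decreases along it. Since $I(\sigma)>0$, the next maximum of the potential to the left is higher than the saddle. Therefore $q_\sigma$ converges to the focus $Z(\sigma)$.

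### 6.2. A connected family of periodic solutions

The function $Z_1=\beta(\kappa\cos\tau-Z')/c$ is smooth on $[\sigma_1,\sigma_2+P]$, because its numerator vanishes at $0$. Put
$$z(t)=Z(\varepsilon t)+\varepsilon Z_1(\varepsilon t),\qquad A=\kappa^2+\varepsilon\beta\kappa+\mu .$$
For $x=z+w$, equation (1) becomes
$$\ddot w+\beta\dot w+c\,w=\mu\cos\varepsilon t+R(t,w), \tag{8}$$
where
$$R(t,0)=O(\varepsilon^2),\qquad\partial_wR=O(\varepsilon+|w|). \tag{9}$$

**Lemma 8.** *There are constants $C,\gamma,c_0>0$ with the following property. For small $\varepsilon$ there is a connected family $\mathcal C_\varepsilon$ of triples $(\sigma,\mu,\bar x)$, in which $\sigma$ takes all values in $\Sigma$, $|\mu|\le C\varepsilon^2$, and $\bar x$ solves (1) with $\bar x(t+T)=\iota(\bar x(t))$. In terms of $s=t-\sigma/\varepsilon$:*

1. *$|\bar x-z|+|\dot{\bar x}-\dot z|\le C(\varepsilon^{3/2}+e^{-\gamma s}+e^{-\gamma(T-s)})$ for $0\le s\le T$;*
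2. *$\cos\bar x\le-c_0$ when $(\sigma+P)/2\le\varepsilon t\le\sigma+P$;*
3. *if $\varepsilon\to0$ and $\sigma\to\sigma_0$, then $\bar x$ converges in $C^1_{\rm loc}$, as a function of $s$, to a parametrization of $q_{\sigma_0}$.*

**Proof.** Fix $\tau_2\in(\tau_1,0)$, and put $t_2=\tau_2/\varepsilon$ and $t_3=(\sigma+P)/\varepsilon$. On $[\tau_2,\sigma+P]$ the functions $\lambda_\pm$ are real and smooth, $\lambda_-\le-\beta/2$, and $\lambda_+(\tau)/\tau$ lies between two positive constants. With $y=\dot w-\lambda_-w$, equation (8) reads
$$\dot w=\lambda_-w+y,\qquad\dot y=\lambda_+y+\mu\cos\varepsilon t+f, \tag{10}$$
where $f=R-\varepsilon\lambda_-'w$ also satisfies (9). We treat $\mu$ as an unknown and impose
$$(w,y)(t_2)=(w_2,y_2)\in D:=[-\varepsilon^{3/2},\varepsilon^{3/2}]^2,\qquad y(t_3)=-\varsigma\delta . \tag{11}$$
The small constant $\delta>0$ is chosen below.

*The linear problem.* First regard $f$ as a given function of $t$. Put $E(t)=\exp\int_0^t\lambda_+(\varepsilon t')\,dt'$. Then (10)–(11) has a unique solution, and $\mu$ is determined by
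$$\mu\int_{t_2}^{t_3}\frac{\cos\varepsilon t}{E}\,dt=-\frac{\varsigma\delta}{E(t_3)}-\frac{y_2}{E(t_2)}-\int_{t_2}^{t_3}\frac fE\,dt . \tag{12}$$
Since $\log E$ is comparable to $\varepsilon t^2$, both $\int1/E$ and the integral on the left are comparable to $\varepsilon^{-1/2}$, while $E(t_2)$ and $E(t_3)$ are exponentially large in $1/\varepsilon$. Similarly,
$$E(t)\int_{t_2}^t\frac1E\le C\varepsilon^{-1/2}\quad(t\le0),\qquad E(t)\int_t^{t_3}\frac1E\le C\varepsilon^{-1/2}\quad(t\ge0). \tag{13}$$

Choose $\gamma>0$ with $\lambda_+\ge2\gamma$ on $[t_3/2,t_3]$, and put $j(t)=\delta e^{-\gamma(t_3-t)}$. On $[t_3/2,t_3]$, both $\delta E(t)/E(t_3)$ and $E(t)\int_t^{t_3}j/E$ are $O(j(t))$. On $[0,t_3/2]$ they are exponentially small, and so is $j$ on $[t_2,t_3/2]$.

We compute $y$ forward from $t_2$ for $t\le0$ and backward from $t_3$ for $t\ge0$, and then compute $w$ forward from $t_2$. By (12) and (13), the bound $|f|\le M(\varepsilon^2+j)$ implies
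$$|\mu|\le C(M+1)\varepsilon^2,\qquad|w|+|y|\le C(M+1)(\varepsilon^{3/2}+j), \tag{14}$$
with $C$ independent of $\delta\le1$. For zero boundary values, $M+1$ is replaced by $M$.

*The nonlinear problem.* Use the norm $\|w\|=\sup|w|/(\varepsilon^{3/2}+j)$. On the ball $\|w\|\le K$, (9) gives
$$|f(t,w)-f(t,\tilde w)|\le C_K(\varepsilon^{1/2}+\delta)(\varepsilon^2+j)\,\|w-\tilde w\| .$$
Choose $K$ large, then $\delta$ small, then $\varepsilon$ small. The solution operator of the linear problem is then a contraction of this ball. We obtain a solution of (10)–(11) which satisfies (14) with a fixed $M$ and depends continuously on $(\sigma,w_2,y_2)$. For small $\delta$ it satisfies (2) of the lemma.

*Closing the orbit.* Let $\varepsilon\to0$ and $\sigma\to\sigma_0$. By (14), every limit of $x(t_3+\cdot)$ on $(-\infty,0]$ lies on the local unstable manifold of the frozen saddle $Z(\sigma_0+P)$. On that manifold $y=(\lambda_+-\lambda_-)w+O(w^2)$. So the condition $y=-\varsigma\delta$ determines the limit uniquely, and its image under $\iota$ is on the branch $q_{\sigma_0}$.

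Continue the solution $\iota(x(t+T))$ forward from $t=\sigma/\varepsilon$. After a bounded time it enters any prescribed neighbourhood of the focus. The equilibria $Z(\tau)$, $\sigma\le\tau\le\tau_2$, are uniformly exponentially stable. A quadratic Lyapunov function for (8), depending smoothly on $\tau$, therefore gives
$$|w|+|\dot w|\le C(\varepsilon^2+e^{-\gamma s})\qquad\text{for }\sigma/\varepsilon\le t\le t_2,$$
after decreasing $\gamma$ if necessary. In particular, the data of this solution at $t_2$ belong to $D$.

We have constructed a continuous map $\Sigma\times D\to D$. By Browder's theorem [Br], for any such map with $D$ compact and convex, the set of pairs consisting of $\sigma$ and a fixed point in $D$ has a connected component projecting onto $\Sigma$. This component gives $\mathcal C_\varepsilon$. ∎

### 6.3. The variational equation

Fix $\ell>0$ smaller than $\min_\Sigma\Theta/30$, $\beta P/2$ and $(\sigma_1+P)/2$. From now on we use the time $s$ and the notation of Section 3.

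**Lemma 9.** *For every small $\varepsilon$ one can choose an element of $\mathcal C_\varepsilon$ so that the following holds. Along any sequence with $\varepsilon\to0$ and $\sigma\to\sigma_0$, conditions (C1) and (C2) are satisfied with $\theta=\Theta(\sigma_0)$ and*
$$H(u)=\int_0^uk(\sigma_0+u')\,du'\quad(u\ge0),\qquad H(u)=\int_u^0k(\sigma_0+P+u')\,du'\quad(u\le0).$$
*Moreover, $|\boldsymbol\psi(0)|=1$, and there are $C,r_0>0$ such that*
$$|\psi|\le Ce^{r_0s}\ \text{ on }[s_-,0],\qquad|\psi|\le Ce^{-\beta s/2}\ \text{ on }\Big[0,\frac{\tau_1-\sigma}{2\varepsilon}\Big]. \tag{15}$$
*For $\tau$ near $0$, $\psi$ has constant sign and $\langle\psi\rangle\simeq p$.*

**Proof.** *Condition (C1).* For $u\ge0$ we have $p^*=\int_0^u(k-\beta/2)$. This function decreases to its strict minimum $-S$ at $u=-\sigma_0$, and then increases to $\theta-\eta+\beta\ell/2\le\theta$. For $u\le0$ we have $H\ge\beta|u|/2$ and $0\le p^*\le2\eta$. Since $k\le\sqrt2$, the choice of $\ell$ gives (C1).

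*Two estimates.* The substitution $\zeta=e^{\beta s/2}\xi$ turns the variational equation into $\ddot\zeta=W\zeta$, where $W=\beta^2/4-\cos\bar x$ is $T$-periodic. By Lemma 8, on $[0,T]$,
$$W=\beta^2/4-c(\sigma+\varepsilon s)+O(\varepsilon+e^{-\gamma s}+e^{-\gamma(T-s)}). \tag{16}$$
Put $u_1=\tau_1-\sigma$. Since $c'(\tau_1)<0$, there is a constant $C_1$ such that $W>0$ on $[s_1,s_+]$, where $s_1=u_1/\varepsilon+C_1$. Also $W\ge\beta^2/4+c_0$ on $[s_-,0]$.

**(E1)** Let $\nu>0$. On $[0,(u_1-\nu)/\varepsilon]$, the logarithmic derivative of $\dot\zeta^2+(c-\beta^2/4)\zeta^2$ is $O(\varepsilon+e^{-\gamma s})$. So $|\boldsymbol\zeta|$ changes there by a bounded factor. On the rest of $[0,s_1]$ it changes by at most $e^{C\nu/\varepsilon}$. As $\nu$ is arbitrary, $\langle\boldsymbol\zeta\rangle$ is constant on $[0,s_1]$ up to $o(1)$.

**(E2)** The quotient $\rho=\dot\zeta/\zeta$ satisfies $\dot\rho=W-\rho^2$. Where $W>0$, the interval $[0,\sqrt2]$ is forward invariant and $[-\sqrt2,0]$ is backward invariant. Consider $[s_-,0]$ or $[(u_1+\nu)/\varepsilon,s_+]$. On these intervals $k$, taken at $\sigma+P+\varepsilon s$ and $\sigma+\varepsilon s$ respectively, is smooth and bounded away from zero. By (16),
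$$\tfrac d{ds}(\rho-k)=-(\rho+k)(\rho-k)+O(\varepsilon+e^{-\gamma|s|}).$$
Hence a solution with $0\le\rho\le\sqrt2$ satisfies $\int|\rho-k|\,ds=O(1)$, and $\rho(s_+)=k+o(1)$ on the second interval. Reversing time, a solution with $-\sqrt2\le\rho\le0$ satisfies $\int|\rho+k|\,ds=O(1)$. As in (E1), the stretch between $s_1$ and $(u_1+\nu)/\varepsilon$ affects $\langle\boldsymbol\zeta\rangle$ only by $O(\nu)$.

*The choice of the periodic solution.* Let $\zeta_\chi$ be a nonzero solution with $\dot\zeta_\chi(s_1)=0$, and put $r=\dot\zeta_\chi(s_+)/\zeta_\chi(s_+)$. By (E2), $r=k(\sigma+P-\ell)+o(1)$. So $r\ge\beta/2+r_0$ for a constant $r_0>0$, which we also take to satisfy $(\beta/2+r_0)^2\le\beta^2/4+c_0$.

Let $\zeta_\psi$ be a solution with $\rho(s_-)=r$. Then $\rho\ge\beta/2+r_0$ on $[s_-,0]$, so $\zeta_\psi$ has no zero there. It has at most one zero on $[s_1,s_+]$. By (16) and Sturm's comparison theorem, the number of its zeros on $[0,s_1]$ is
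$$\frac1{\pi\varepsilon}\Big(\int_\sigma^{\tau_1}\sqrt{c-\beta^2/4}\,d\tau+o(1)\Big).$$

The total angle turned by $(\zeta_\psi,\dot\zeta_\psi)$ is $\pi$ times the number of zeros, up to a bounded error. Hence the lifted angle at $s_+$ is a continuous function on $\mathcal C_\varepsilon$ whose values over $\sigma_1$ and $\sigma_2$ differ by an amount tending to infinity. By connectedness there is an element of $\mathcal C_\varepsilon$ for which
$$\dot\zeta_\psi(s_+)=0 .$$
We choose this element. Then $\zeta_\psi$ has no zero on $[s_1,s_+]$, and $-\sqrt2\le\rho\le0$ there.

*Condition (C2).* Put $\psi=e^{-\beta s/2}\zeta_\psi$ and $\chi=e^{-\beta s/2}\zeta_\chi$. Normalize them by $|\boldsymbol\psi(0)|=1$ and $\zeta_\psi\dot\zeta_\chi-\dot\zeta_\psi\zeta_\chi=1$.

By (E1) and (E2), $\langle\boldsymbol\zeta_\psi\rangle\simeq-H$ on the whole interval. On $[s_-,0]$ and $[s_1,s_+]$, where $\rho$ is bounded, the same holds for $\zeta_\psi$ itself. This gives the assertions about $\psi$; the bounds (15) follow from $\rho\ge\beta/2+r_0$ and from (E1).

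At $s_+$ the normalization reads $r\zeta_\psi\zeta_\chi=1$. So $\langle\zeta_\chi(s_+)\rangle\simeq H(P-\ell)$, and (E1), (E2) give $\langle\boldsymbol\zeta_\chi\rangle\simeq H$ on $[0,s_+]$. On $[s_-,0]$ the formula
$$\zeta_\chi(s)=\zeta_\psi(s)\Big(\frac{\zeta_\chi(0)}{\zeta_\psi(0)}-\int_s^0\zeta_\psi^{-2}\Big)$$
and its derivative give $\langle\boldsymbol\zeta_\chi\rangle\lesssim H$.

The vectors $\boldsymbol\chi(s_+)$ and $\boldsymbol\psi(s_-)$ have the same slope $r-\beta/2$. Their ratio $\Lambda$ satisfies $\langle\Lambda\rangle\simeq p^*(P-\ell)-p(-\ell)=\theta$. ∎

### 6.4. The fold and its unfolding

It remains to show that the fold is quadratic and moves with the parameter.

**Lemma 10.** *Along a subsequence of any sequence as in Lemma 9, condition (C3) holds both for the parameter $A$ and for the parameter $\beta$.*

**Proof.** For $A$ we have $h=\cos\tau$. For $\beta$ we have $h=-\dot{\bar x}$, which is bounded and, by Lemma 8, equals $-\varepsilon Z'(\tau)+O(\varepsilon^{3/2})$ for $\tau$ near $0$. In both cases $h$ has constant sign and $\langle h\rangle\simeq0$ on a fixed neighbourhood of $\tau=0$.

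On this neighbourhood $e^{\beta s}\psi$ also has constant sign, and its exponent is $-p^*$, which attains its maximum $S$ there. Elsewhere the exponent of the integrand of $\Gamma$ is smaller than $S$ by a fixed amount. Hence $\langle\Gamma\rangle\simeq S$.

Now consider $Q=\frac12\int e^{\beta s}\psi^3\sin\bar x\,ds$. Write $q=q_{\sigma_0}$. Along a subsequence, $\psi$ converges locally uniformly to a nonzero solution of the variational equation along $q$. By (15) the limit tends to zero at $-\infty$, so it equals $K_0\dot q$ with $K_0\ne0$.

For $u\ge u_1/2$ the exponent of the integrand is $\lesssim\beta u+3p\le-\beta u/2$, so this part of $Q$ tends to zero. On the remaining part, (15) provides an integrable majorant. Thus
$$Q\to\frac{K_0^3}2\int_{-\infty}^{\infty}e^{\beta s}\,\dot q^{\,3}\sin q\,ds . \tag{17}$$

This integral can be evaluated. The function $v=\dot q$ satisfies
$$\ddot v+\beta\dot v+v\cos q=0,\qquad\dddot v+\beta\ddot v+\dot v\cos q=v^2\sin q .$$
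Consequently
$$\frac d{ds}\Big(e^{\beta s}(v\ddot v-\dot v^2)\Big)=e^{\beta s}v^3\sin q .$$
The expression in parentheses tends to $0$ at $-\infty$. With $\varphi=e^{\beta s/2}v$, it equals $\varphi\ddot\varphi-\dot\varphi^2$.

Put $\Omega^2=c(\sigma_0)-\beta^2/4>0$. Then $\varphi$ is a nonzero solution of $\ddot\varphi=(-\Omega^2+e(s))\varphi$, where $e(s)$ decays exponentially at $+\infty$. So $\dot\varphi^2+\Omega^2\varphi^2$ has a limit $N>0$, and $\varphi\ddot\varphi-\dot\varphi^2\to-N$. The integral in (17) is therefore $-N\ne0$, and $\langle Q\rangle\simeq0$. ∎

**Proof of Theorems 1 and 2.** Theorem 1(1) is Lemma 6 with $g=\sin$.

Under the hypotheses of Theorem 1(2) or Theorem 2, Lemma 7 provides the interval $\Sigma$. For each small $\varepsilon$ take the solution chosen in Lemma 9. Its amplitude is $A=1-B+O(\varepsilon)$.

Every sequence $\varepsilon\to0$ has a subsequence along which $\sigma$ converges and, by Lemmas 9 and 10, conditions (C1)–(C3) hold for both parameters. By Theorem 5, both families are eventually chaotic along this subsequence, on the intervals $|m|\le5/|\Lambda^2Q\Gamma|$. These intervals are exponentially short. Since the original sequence was arbitrary, the conclusion holds for all sufficiently small $\varepsilon$. ∎

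## 7. Final notes

The parameter intervals and the attractors that we construct are exponentially small in $1/\omega$. Our theorems therefore do not contain the tangency of [WZ] at $A=\omega=1$.

For $B=0$, the proof works whenever an admissible $\sigma$ exists. As $\beta\to2$ the only candidates approach $-\pi/2$, and $\Theta$ tends to $2\sqrt2-\pi<0$. An arbitrarily small constant torque removes this obstruction, because it lets the solution stay on the saddle three times as long. We do not know whether the threshold for $B=0$ is strictly smaller than $2$.
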